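# Seat shares in Phragmén's method: divergence, undecidability and generic mode locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson and Öberg proved that the seat shares in the party version of Phragmén's election method converge when there are two parties, and asked whether they converge for three or more. We show that they need not, already for three parties. With eleven parties they can diverge even for integer numbers of votes, and for some fixed number of parties convergence is undecidable. On the other hand, for any number of parties and almost every vote profile, the sequence of seats is eventually periodic and is unchanged by small perturbations of the votes. The three-party construction resembles Levine's reduction of parallel chip-firing to a one-dimensional map.

## 1. Introduction

### The problem

There are $N$ parties. A *ballot* is a nonempty set $S$ of parties, and a *profile* gives each ballot a weight $v_S\ge0$. We assume $W_i=\sum_{S\ni i}v_S>0$ for each party $i$.

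Phragmén's method of 1894 awards seats one at a time (see [1, 5]). Each ballot has a *load* $\ell_S$, initially $0$. The *bid* of party $i$ is

$$T_i=\frac{1+\sum_{S\ni i}v_S\ell_S}{W_i}.\tag{1}$$

A party $i$ with the smallest bid wins the next seat. Every ballot $S\ni i$ is then *served*, meaning that its load becomes $T_i$. A party may win any number of seats.

We call the winning bid the *time* of the seat. By induction, these times are nondecreasing, and the current time is at least every load and at most every bid. Multiplying all weights by a positive constant does not change the sequence of winners.

Let $n_i$ be the number of seats won by party $i$ among the first $n$. Its *share* is $n_i/n$.

**Problem** (Janson and Öberg [5, Problem 1.4 of the arXiv version]). For $N\ge3$ parties and given votes, do the shares converge as $n\to\infty$? What are the limits?

### Previous results

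For $N=2$, Mora and Oliver [11] observed numerically that the shares converge and that the limit is a devil's staircase as a function of the votes. Janson and Öberg [5] proved this. They showed that, unless every voter approves both parties, $n_i=p_in+O(1)$, where $p_i$ is given by a rotation number. They also showed that the seat sequence is eventually periodic for almost every two-party profile. Using a theorem of Laurent and Nogueira [8], they deduced that the limits are rational for integer votes.

For general $N$, convergence is classical when every ballot names one party, since the method is then D'Hondt's. To my knowledge, neither a counterexample nor an almost-everywhere convergence theorem was known for any $N\ge3$.

### New results

**Theorem 1.** Let $\eta>0$. For every sufficiently large $M$ there are real numbers $a,c,d$ within $\eta$ of $4,2,14$ such that the three-party profile

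$$v_{ABC}=M,\quad v_{AB}=d,\quad v_{AC}=a,\quad v_{BC}=1,\quad v_C=c,\quad v_A=v_B=0$$

never produces a tie for a seat, and its share vector has one limit point within $\eta$ of $(\frac57,\frac17,\frac17)$ and another within $\eta$ of $(\frac45,0,\frac15)$. Consequently, the shares can diverge for every $N\ge3$.

As in [5], the weights in Theorem 1 are real. Requiring integers does not restore convergence.

**Theorem 2.** The following hold under every tie-breaking rule.

(a) There is an integer profile with $11$ parties whose shares diverge.

(b) There is an $N_0$ such that, for integer profiles with $N_0$ parties, it is undecidable whether the shares converge. It is also undecidable whether a given party ever wins a seat.

Call a profile in $(0,\infty)^{2^N-1}$ *locked* if all profiles in some neighbourhood of it produce the same eventually periodic sequence of winners, without ties.

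**Theorem 3.** For every $N\ge2$, the locked profiles form an open set of full Lebesgue measure. On this set $n_i=p_in+O(1)$, and the limits $p_i$ are rational and locally constant.

I do not determine whether integer profiles can have divergent shares when $3\le N\le10$.

### Method and credit

Levine [9] analysed parallel chip-firing on the complete graph by collapsing the state to one scalar, which evolves under an order-preserving circle map. The order of the orbit determines the long-run firing rate, as a rotation number, and stable periodic orbits explain mode locking.

Phragmén's method is also a system in which units receive a steady input and fire at a threshold. We study a three-party family whose state likewise collapses to one scalar. The resulting map has four increasing branches, but it does not preserve their cyclic order. Its orbits can therefore be ordered like those of an exchange of four intervals, for which frequencies need not exist.

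This behaviour of interval exchanges goes back to examples such as Keane's [6]. Interval exchanges have been realised in other piecewise contractions, for example by Fernandes and Pires [3].

Theorem 2 stores information in ratios of decaying quantities, an idea found in Kruglikov and Rypdal [7]. Theorem 3 extends mode locking to all $N$. Generic periodicity is known for other families of piecewise contractions [4, 12], and the plan of counting itineraries and discarding near-ties is familiar in that subject. Here the votes move the maps and their discontinuities together, and the main work is Lemmas 8 and 9.

## 2. Three parties

### 2.1 Reduction to one variable

Put $\varepsilon=1/M$. Rescale so that $v_{ABC}=1$ and $v_S=\varepsilon u_S$ for the other ballots, where

$$u_{AB}=d,\qquad u_{AC}=a,\qquad u_{BC}=1,\qquad u_C=c.$$

The *age* $h_S$ of a ballot is the time of the latest seat minus $\ell_S$. Always $h_{ABC}=0$. By (1), the bid of $i$ exceeds the current time by the *waiting time*

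$$\tau_i=\frac{1-\varepsilon\sum_{S\ni i}u_Sh_S}{1+\varepsilon\sum_{S\ni i}u_S},\tag{2}$$

where the sums omit $ABC$.

Just after $C$ wins, every age is zero except $y=h_{AB}$. The scalar $y$ is then the entire state. The initial state has this form too, with $y=0$.

We use the parameters

$$\mu_1=2+6c-d,\qquad \mu_2=4-a,\qquad \mu_3=a+5c-d.$$

This is an invertible affine change of variables, and $\mu=0$ corresponds to $(a,c,d)=(4,2,14)$.

Start from a state $y\in I=[0,2]$ and award a prescribed word of seats using (2), whether or not the prescribed parties have the smallest bids. All resulting waiting times are affine in $y$, and smooth in $(\varepsilon,\mu)$ near $\varepsilon=0$. Define four *blocks*

$$b_1=AAABAC,\quad b_2=AAABAAC,\quad b_3=AAAAC,\quad b_4=AAAABAC,$$

and let $f_i(y)$ be the state after $b_i$. Define also

$$\begin{aligned}
G_1(y)&=\tau_A-\tau_C&&\text{after }AAABA,\\
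G_2(y)&=\tau_A-\tau_B&&\text{after }AAA,\\
G_3(y)&=\tau_B-\tau_C&&\text{after }AAAA.
\end{aligned}$$

**Lemma 4.** Fix a sufficiently small $r>0$. For all sufficiently small $\varepsilon>0$, the following hold for $\mu\in[-r,r]^3$ and $y\in I$.

1. From state $y$ the method awards, without ties, the block
   - $b_1$ if $G_2(y)>0$ and $G_1(y)>0$;
   - $b_2$ if $G_2(y)>0$ and $G_1(y)<0$;
   - $b_3$ if $G_2(y)<0$ and $G_3(y)>0$;
   - $b_4$ if $G_2(y)<0$ and $G_3(y)<0$.
2. Each $f_i$ has slope in $(0,\frac12)$, and $0<f_2(I)<f_4(I)<f_3(I)<f_1(I)<2$.
3. Each $G_j$ is strictly decreasing in $y$, and has the sign of $\mu_j$ when $|\mu_j|=r$.

*Proof.* At $\varepsilon=0$ every waiting time is $1$. Write $h_S^0$ for the ages at $\varepsilon=0$. Then (2) gives

$$\tau_i=1-\varepsilon s_i+O(\varepsilon^2),\qquad s_i=\sum_{S\ni i}u_S(1+h^0_S).$$

At $\mu=0$ the scores $s_i$ are as follows.

| Seats so far | $s_A$ | $s_B$ | $s_C$ |
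|---|---|---|---|
| none | $18+14y$ | $15+14y$ | 7 |
| $A$ | 18 | 16 | 10 |
| $AA$ | 18 | 17 | 13 |
| $AAA$ | 18 | 18 | 16 |
| $AAAB$ | 22 | 15 | 19 |
| $AAABA$ | 18 | 16 | 18 |
| $AAABAA$ | 18 | 17 | 21 |
| $AAAA$ | 18 | 19 | 19 |
| $AAAAB$ | 22 | 15 | 21 |
| $AAAABA$ | 18 | 16 | 20 |

Choose $r$ so that each score stays within $\frac14$ of its entry. For small $\varepsilon$, only a party with a maximal entry in its row can win. Three rows have two maximal entries, and these contests are decided by the signs of $G_2,G_1,G_3$. This proves (1).

Each block ends in $AC$, so $f_i(y)$ is its last waiting time. The last scores of $b_1,b_2,b_3,b_4$ are within $\frac14$ of $18,21,19,20$. This gives the order of the images in (2). The score formula also gives $G_j=\varepsilon\mu_j+O(\varepsilon^2)$, which proves the sign assertion in (3).

It remains to compute slopes. The first waiting time in a block has $y$-derivative $-\varepsilon d+O(\varepsilon^2)$. After the first seat, every age is a sum of waiting times from the block. This sum includes the first waiting time exactly when the ballot has not yet been served in the block. By (2) and induction, every later waiting time satisfies

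$$\partial_y\tau_i=\varepsilon^2d\,U_i+O(\varepsilon^3),$$

where $U_i$ is the sum of $u_S$ over the unserved ballots containing $i$.

Before any $B$ has won in the block, $(U_A,U_B,U_C)=(0,1,1+c)$. Afterwards it is $(0,0,c)$. Hence, up to $O(\varepsilon^3)$,

$$f_1'=f_2'=f_4'=\varepsilon^2dc,\qquad f_3'=\varepsilon^2d(1+c),$$

$$G_1'=G_3'=-\varepsilon^2dc,\qquad G_2'=-\varepsilon^2d.$$

This completes (2) and (3). ∎

### 2.2 An itinerary without frequencies

An *interval exchange of type* $1234/2431$ cuts an interval $[0,\lambda)$ into consecutive half-open intervals $I_1,I_2,I_3,I_4$ of positive length, and translates them into the order $2,4,3,1$. This is the order of the images in Lemma 4.

**Lemma 5.** For every $\eta>0$ there is a sequence $\omega_0\omega_1\cdots$ in $\{1,2,3,4\}$, using all four letters, with these properties.

1. For each $n$ there is an exchange $E$ of type $1234/2431$ such that the points $x_m=E^m(0)$, $0\le m\le n$, are distinct and satisfy $x_m\in I_{\omega_m}$.
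2. The frequency of the letter $2$ exceeds $1-\eta$ in infinitely many prefixes. The same holds for the letter $3$.

*Proof.* We use Rauzy induction [13], which we first recall. A type consists of a top row and a bottom row. Let $\alpha$ and $\beta$ be their respective last letters, and suppose the corresponding intervals have different lengths. Call the longer one the winner and the other the loser. Remove from the right end of the domain a piece as long as the loser.

The first-return map to the remaining interval is again an exchange of four intervals. Its type is obtained by moving the loser, in the row that it ends, to the position just after the winner.

Let $r_i$ be the itinerary, under the original exchange, of the current interval labelled $i$ until its first return. Initially $r_i=i$. A move replaces the loser's word by $r_\beta r_\alpha$ and leaves the other words unchanged.

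Every finite sequence of moves occurs for some initial lengths. To see this, choose positive final lengths and undo the moves, each time adding the loser's length to the winner's.

For $p,q\ge1$, consider the following loop starting at $1234/2431$.

| Moves | Resulting type |
|---|---|
| 4 beats 1 | $1234/2413$ |
| 3 beats 4, repeated $p$ times | $1234/2413$ |
| 4 beats 3 | $1234/2431$ |
| 1 beats 4, then 3 | $1342/2431$ |
| 2 beats 1, 3, 4 in turn, repeated $q$ times | $1342/2431$ |
| 1 beats 2 | $1234/2431$ |

Its effect on the words is

$$\begin{aligned}
r_1'&=r_1r_4\,r_2^{\,q},& r_3'&=r_1r_4\,r_3^{\,p+1}r_4\,r_2^{\,q},\\
r_2'&=r_1r_4\,r_2^{\,q+1},& r_4'&=r_1r_4\,r_3^{\,p}\,r_4\,r_2^{\,q}.
\end{aligned}$$

Perform infinitely many such loops. In loop $s\ge1$, first choose $q$ so large that the letter frequencies of $r_1'$ and $r_2'$ are within $\eta2^{-s}$ of those of $r_2$. Then choose $p$ so large that the frequencies of $r_3'$, $r_4'$ and $r_1'r_4'$ are within $\eta2^{-s}$ of those of $r_3$.

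The successive words $r_1$ are prefixes of an infinite word $\omega$, which contains all four letters. After each loop, both $r_1$ and $r_1r_4$ are prefixes of $\omega$. The letter $2$ has frequency above $1-\eta$ in the first, and the letter $3$ has frequency above $1-\eta$ in the second. This proves (2).

Any finite number of the loops is realised by some exchange. The label $1$ stays first in the top row, so $r_1$ is the itinerary of $0$ until its first return to the final interval. The orbit does not revisit $0$ before that return. Since the exchange is injective, these orbit points are distinct. This proves (1). ∎

### 2.3 Proof of Theorem 1

Fix $r$ and $\varepsilon$ as in Lemma 4, and $\omega$ as in Lemma 5. For $\mu\in[-r,r]^3$, define

$$y_0=0,\qquad y_{n+1}=f_{\omega_n}(y_n).$$

We shall find $\mu$ for which this is the true orbit of the election.

**Order.** Take an exchange as in Lemma 5(1), for a prefix containing two given indices $m\ne n$. We claim that $y_m<y_n$ if and only if $x_m<x_n$. Induct on $\min(m,n)$.

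The points $x_0$ and $y_0$ are strictly smallest in their sequences, which gives the base case. Let $m,n\ge1$. If $\omega_{m-1}\neq\omega_{n-1}$, both comparisons are decided by the order $2,4,3,1$. Otherwise both comparisons agree with those of the preceding points, because all branches are increasing. This proves the claim. In particular,

$$\omega_m<\omega_n\ \Longrightarrow\ y_m<y_n.\tag{3}$$

**Isolation.** Let $g>0$ be the least distance between two of the sets $\{0\},f_1(I),\dots,f_4(I)$. Let $\sigma\in(0,\frac12)$ be the least slope of the $f_i$. The same induction gives

$$|y_m-y_n|\ge g\,\sigma^{\min(m,n)}\qquad(m\ne n).\tag{4}$$

So each $y_n$ has positive distance from the set of all the others.

**Separating points.** For $j=1,2,3$, put

$$\theta_j(\mu)=\tfrac12\Big(\sup_{\omega_n\le j}y_n+\inf_{\omega_n>j}y_n\Big).$$

By (3), the supremum is at most the infimum. If some $y_n$ equalled $\theta_j$, the supremum and infimum would both equal $y_n$, contradicting (4). Therefore

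$$y_n<\theta_j\ \text{ if }\omega_n\le j,\qquad y_n>\theta_j\ \text{ if }\omega_n>j.\tag{5}$$

Since all slopes are below $\frac12$,

$$|y_n(\mu)-y_n(\mu')|\le2\max_{i,\;y\in I}|f_i(\mu,y)-f_i(\mu',y)|$$

for every $n$. Hence $\theta_j$ is continuous in $\mu$.

**Choice of votes.** The Poincaré–Miranda theorem says that a continuous map $[-r,r]^3\to\mathbb R^3$ has a zero if, for each $j$, its $j$th coordinate is negative on the face $\mu_j=-r$ and positive on the face $\mu_j=r$. By Lemma 4(3), it applies to

$$\mu\mapsto\big(G_j(\mu,\theta_j(\mu))\big)_{j=1,2,3}.$$

Fix a zero $\mu$. Each $G_j$ is strictly decreasing, so (5) gives $G_j(y_n)>0$ when $\omega_n\le j$, and $G_j(y_n)<0$ when $\omega_n>j$. By Lemma 4(1) and induction, the election awards the seats

$$b_{\omega_0}b_{\omega_1}b_{\omega_2}\cdots$$

without ties.

The shares within $b_2$ are $(\frac57,\frac17,\frac17)$, and those within $b_3$ are $(\frac45,0,\frac15)$. Taking $r$ and the tolerance in Lemma 5 small enough gives the two limit points.

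For $N>3$, add parties supported only by their own one-party ballots. They do not affect the times at which $A,B,C$ win, and they win $O(t)$ seats by time $t$. The share of $A$ therefore has positive lower limit. Since $n_B/n_A$ diverges, the shares cannot all converge. ∎

## 3. Integer votes

### 3.1 A simulation theorem

A *minimum system* of size $R\ge2$ consists of an integer $R\times R$ matrix $(a_{kr})$ and a vector $z(1)\in\mathbb Z^R$. It evolves by

$$k_n=\operatorname*{argmin}_k z_k(n),\qquad z_r(n+1)=z_r(n)+a_{k_nr}.$$

We require the minimum to be unique at every step. These systems are close relatives of the model of computation known as the Waterfall Model.

**Proposition 6.** From a minimum system one can compute an integer profile on the $3R+2$ parties

$$X_1,\dots,X_R,\quad P_1,\dots,P_R,\quad Q_1,\dots,Q_R,\quad D,\quad Z$$

with the following behaviour under every tie-breaking rule. The first seat goes to $Z$. The remaining seats form rounds $n=1,2,\dots$. In round $n$, all the $P_r$ and $Q_r$ win once each in some order, then $X_{k_n}$ wins, and then $D$ wins.

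*Proof.* Subtracting a constant from all matrix entries does not change $(k_n)$, so assume $-H\le a_{kr}\le0$ for an integer $H$. For a small rational $\varepsilon>0$, put

$$\rho=1+\varepsilon^2,\qquad w_{kr}=(1-\varepsilon)(1-\rho^{a_{kr}}),\qquad s_r=\sum_kw_{kr},$$

$$u=(H+1)\varepsilon^2,\qquad \zeta_r=\varepsilon^2\rho^{z_r(1)}.$$

Then $0\le w_{kr}\le H\varepsilon^2$. Write $X=\{X_1,\dots,X_R\}$, and let $\delta_{kr}$ be the Kronecker delta. Use the following ballots, for all $k$ and $r$.

| Ballot | Weight |
|---|---|
| $X$ | $\frac35-2\varepsilon$ |
| $X\cup\{Z\}$ | $\frac25$ |
| $X\cup\{D\}$ | $3\varepsilon$ |
| $\{D\}$ | $\frac15-(4R+1)\varepsilon$ |
| $\{D,Z\}$ | $\frac45$ |
| $\{P_r\}$ | $1-\varepsilon-s_r-\zeta_r$ |
| $\{P_r,Z\}$ | $\zeta_r$ |
| $\{Q_r\}$ | $1-\varepsilon-s_r$ |
| $\{P_r,D\}$ | $3\varepsilon+s_r$ |
| $\{Q_r,D\}$ | $3\varepsilon+s_r+2\varepsilon^2$ |
| $\{P_r,X_k\}$ and $\{Q_r,X_k\}$ | $w_{kr}$ each |
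| $\{P_r,X_k,D\}$ | $u-w_{kr}+\delta_{kr}\varepsilon^2$ |
| $\{Q_r,X_k,D\}$ | $u-w_{kr}-\delta_{kr}\varepsilon^2$ |

For small $\varepsilon$ the weights are nonnegative rationals, and clearing denominators makes them integers. All implied constants below are independent of $n$ and computable from the minimum system. A suitable $\varepsilon$ is therefore computable.

Call the $P_r$ and $Q_r$ *registers*. Every register has total weight $W=1+2\varepsilon+Ru+\varepsilon^2$. Every $X_k$ has total weight $W_X=1+\varepsilon+2Ru$. No ballot contains two registers, so their order within a round does not affect any time.

Define times by applying (1) along the claimed schedule. We must show that the smallest bids follow this schedule.

**Step 1: the times stay evenly spaced.** Treat each register, the set $X$, and the party $D$ as a *slot*. Give these slots the phases $\phi=0,\frac13,\frac23$, respectively. Write the time of slot $j$ in round $n$ as

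$$t_j(n)=n+\phi_j+e_j(n).$$

Party $Z$ has total weight $\frac65+O(\varepsilon^2)$, and every other party has total weight $1+O(\varepsilon)$. So $Z$ does win first, at time $t_Z=\frac56+O(\varepsilon^2)$. Up to $O(\varepsilon)$, the first-round times are

$$1,\qquad 1+\tfrac25\cdot\tfrac56=\tfrac43,\qquad 1+\tfrac45\cdot\tfrac56=\tfrac53 .$$

Thus $e_j(1)=O(\varepsilon)$.

Consider a seat of party $i$ in a later round. Let $h_S\in\{\frac13,\frac23,1\}$ be the time since $S\ni i$ was last served, computed as if all errors $e_j$ were zero. Up to $O(\varepsilon^2)$, the sum $\sum_{S\ni i}v_Sh_S$ equals

$$\begin{aligned}
&(1-\varepsilon)+3\varepsilon\cdot\tfrac13&&\text{for a register},\\
&(1-2\varepsilon)+3\varepsilon\cdot\tfrac23&&\text{for }X_k,\\
&\big(1-(4R+1)\varepsilon\big)+3\varepsilon\cdot\tfrac13+2R\cdot3\varepsilon\cdot\tfrac23&&\text{for }D.
\end{aligned}$$

Each expression equals $1$. So by (1), each new error is a weighted average of the latest errors, plus $O(\varepsilon^2)$. Substituting successively within a round gives

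$$e_j(n+1)=\sum_l p_{jl}(n)\,e_l(n)+O(\varepsilon^2),$$

where $(p_{jl}(n))$ is a stochastic matrix. The ballots containing $D$ ensure that $p_{jD}(n)\ge\varepsilon$ for all $j$. Writing $\operatorname{osc}$ for maximum minus minimum, we obtain

$$\operatorname{osc}e(n+1)\le(1-\varepsilon)\operatorname{osc}e(n)+O(\varepsilon^2).$$

Hence $\operatorname{osc}e(n)=O(\varepsilon)$ for all $n$. It follows that the times in any two consecutive rounds equal their ideal values up to a common shift and $O(\varepsilon)$.

**Step 2: the correct slot wins.** Once a slot has had a seat, each of its parties bids the latest time of that slot plus $1+O(\varepsilon)$. Before that, it bids the first-round value above, up to $O(\varepsilon)$. So, leaving $Z$ aside, the parties in the slots due next underbid all the others by at least $\frac13-O(\varepsilon)$.

The bid of $Z$ is

$$\tfrac56+\tfrac13\ell_{X\cup\{Z\}}+\tfrac23\ell_{\{D,Z\}}+O(\varepsilon).$$

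The following table compares it with the scheduled time, up to $O(\varepsilon)$. In later rounds, time is measured from the register seats of the current round.

| Seat | Bid of $Z$ | Scheduled time |
|---|---|---|
| round 1, a register or $X$ | $5/3$ | at most $4/3$ |
| round 1, $D$ | $11/6$ | $5/3$ |
| later round, a register or $X$ | $7/18$ | at most $1/3$ |
| later round, $D$ | $13/18$ | $2/3$ |

So $Z$ never wins again.

**Step 3: the correct member of $X$ wins.** Put $\xi_r(n)=t_{P_r}(n)-t_{Q_r}(n)$. In the first round, $\xi_r(1)=\zeta_rt_Z/W$.

Let $J$ be $P_r$ or $Q_r$, and consider its ballots just before its seat in round $n+1$. Those with load $t_J(n)$ have total weight

$$1-\varepsilon-w_{k_nr}=(1-\varepsilon)\rho^{a_{k_nr}}.$$

Weight $w_{k_nr}$ has load $t_X(n)$, and the remaining weight has load $t_D(n)$. These three weights are the same for $P_r$ and $Q_r$. Subtracting the two instances of (1) gives the exact identity

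$$\xi_r(n+1)=\frac{1-\varepsilon}{W}\,\rho^{a_{k_nr}}\,\xi_r(n).$$

Therefore $\xi_r(n)=\gamma_n\rho^{z_r(n)}$, where $\gamma_n>0$ does not depend on $r$.

When $X$ is due in round $n$, the ballots containing both $X_k$ and $P_r$ have load $t_{P_r}(n)$ and total weight $u+\delta_{kr}\varepsilon^2$. Those containing both $X_k$ and $Q_r$ have load $t_{Q_r}(n)$ and total weight $u-\delta_{kr}\varepsilon^2$. All other ballots containing $X_k$ contain the whole of $X$. So the bid of $X_k$ is

$$(\text{a quantity independent of }k)+\varepsilon^2\xi_k(n)/W_X .$$

Its unique minimum is at $k=k_n$. ∎

### 3.2 Proof of Theorem 2

**(a)** Take $R=3$ and $z(1)=(0,1,2)$. With indices modulo $3$, put

$$a_{kk}=0,\qquad a_{k,k+1}=-3,\qquad a_{k,k+2}=6.$$

The coordinates of $z$ stay distinct modulo $3$, so the minimum is always unique. Each run of the value $k$ in $(k_n)$ is finite and is followed by a run of $k+1$.

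After a run of $k$ of length $l$, we have $z_{k+2}-z_{k+1}>6l$. The next run therefore has length greater than $2l$. So the frequency of $k$ is at least $\frac12$ at the end of each of its runs, and at most $\frac17$ at the end of each run of $k+2$.

Proposition 6 gives a profile with $11$ parties and rounds of $8$ seats. The share of $X_1$ has upper limit at least $\frac1{16}$ and lower limit at most $\frac1{56}$.

**(b)** A counter machine has finitely many states and finitely many nonnegative integer counters. Each state either increments a counter or tests one. An incrementing state has one transition. A testing state has two: one is taken if the counter is zero, and the other decrements it otherwise. There is a fixed counter machine for which halting, given the initial counters, is undecidable [10].

Every counter machine without a halting state is simulated by a minimum system indexed by its transitions. Let $\chi_q$ be $1$ if the current state is $q$, and $0$ otherwise. For a transition $k$ leaving $q$, put

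$$z_k=\begin{cases}2(1-\chi_q)+2c&\text{if $k$ is the zero branch of a test of the counter $c$,}\\ 2(1-\chi_q)+1&\text{otherwise.}\end{cases}$$

The transition that the machine takes is the unique minimiser of $z$. Each transition changes the indicators and counters by a fixed vector, so it changes $z$ by a fixed integer vector.

Modify the undecidable machine in two ways. First, replace halting by a transition that increments a counter and repeats forever. Second, add counters $c=1$ and $c'=0$, and insert a copy of these two loops before every original instruction:

1. While $c>0$: decrement $c$, and increment $c'$ twice.
2. While $c'>0$: decrement $c'$, and increment $c$ twice.

Now apply Proposition 6. The number of parties does not depend on the input.

If the original machine halts, then $(k_n)$ is eventually constant. All shares converge, and the party of the final transition wins seats.

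If it does not halt, that party never wins. In execution $j=0,1,\dots$, the two loops take $3\cdot4^j+1$ and $6\cdot4^j+1$ transitions. The combined frequency of first-loop transitions tends to $\frac23$ along the ends of first loops, and to $\frac13$ along the ends of second loops. So some share diverges. ∎

## 4. Almost every profile is locked

The locked set is open by definition. Fix a compact box $K\subset(0,\infty)^{2^N-1}$ with nonempty interior. It suffices to show that almost every interior point of $K$ is locked.

### 4.1 Contraction

A *state* is a pair $x=(\pi,t)$. Here $\pi$ lists the parties from most recent winner to least recent, and $t_i$ is the time of the latest seat of $i$. The load of $S$ is $t_i$ for the first member $i$ of $S$ in $\pi$. The election starts at $(\pi_0,0)$, with $\pi_0$ arbitrary.

Adding a constant to $t$ adds it to all bids. We therefore take $t$ modulo constants, with the norm $\|t\|=\max_{i,j}|t_i-t_j|$. States with different $\pi$ are regarded as infinitely far apart.

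For any $\pi$ and any $t$, *playing* $i$ means replacing $t_i$ by the bid $T_i$ and moving $i$ to the front of $\pi$. Let $F_w(v,x)$ be the state obtained from $x$ by playing the word $w$ under the profile $v$. For $i\ne j$, let $\Delta_w^{ij}(v,x)$ be the value of $T_j-T_i$ at that state. These functions are affine in $t$, and their coefficients are rational functions of $v$ over $\mathbb Q$. A word is *legal* at $(v,x)$ if each letter has a minimal bid when it is played.

In an actual election, a stretch of seats that omits $i$ lasts at most $1/v_{\{i\}}$ units of time. Successive seats of $j$ are at least $1/W_j$ apart. So there is an $L$ such that, for all $v\in K$, any $L$ consecutive seats include every party. Call a word *fair* if each of its factors (consecutive subwords) of length $L$ contains every party.

Let $v^{(i)}$ be the profile with weight $1$ on the full ballot, weight $1$ on $\{i\}$, and weight $0$ elsewhere. Let $K'$ be the convex hull of $K$ and these $N$ *test profiles*.

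**Lemma 7.** There are a convex complex neighbourhood $\mathcal U$ of $K'$ and constants $C\ge1$ and $0<\kappa<1$ with the following properties. For all $v\in\mathcal U$, all $\pi$ and all fair $w$:

1. $\|F_w(v,\pi,0)\|\le C$ and $|\Delta_w^{ij}(v,\pi,0)|\le C$.
2. As functions of $t$, both $F_w$ and $\Delta_w^{ij}$ have Lipschitz constant at most $C\kappa^{|w|}$.

*Proof.* On $K'$, the full ballot carries at least a fixed fraction $\theta>0$ of each $W_i$. The linear part of a play is a stochastic matrix. In it, the new coordinate puts weight at least $\theta$ on the previous front coordinate.

A fair word of length $L$ rewrites every coordinate. Its linear part is therefore stochastic, with all entries at least $\theta^L$ in the column of the initial front party. Such a matrix contracts $\|\cdot\|$ by the factor $1-\theta^L$, also on complex vectors.

There are finitely many such words and orderings. So on a small complex neighbourhood of $K'$, all their linear parts contract by the factor $1-\theta^L/2$, and single plays have bounded coefficients. Splitting $w$ into pieces of length $L$ gives (2), and summing a geometric series gives (1). ∎

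By Cauchy's estimates, $F_w$ and $\Delta^{ij}_w$ are Lipschitz in $v\in K'$, uniformly over fair $w$ and bounded sets of states.

### 4.2 Near-ties have small measure

**Lemma 8.** For all $w$, all $\pi$ and all $j\neq i$,

$$\Delta^{ij}_w(v^{(i)},\pi,0)\ge\tfrac12.\tag{6}$$

Moreover, there are $C_1,\alpha>0$ such that, for all fair $w$, all $\pi$, all $i\neq j$ and all $s>0$,

$$\operatorname{Leb}\{v\in K:|\Delta^{ij}_w(v,\pi,0)|\le s\}\le C_1s^\alpha.\tag{7}$$

*Proof.* Let $t_*$ be the front coordinate. At the profile $v^{(i)}$,

$$T_i=\tfrac12(1+t_*+t_i),\qquad T_j=1+t_*\quad(j\ne i).$$

The inequality $t_i\le t_*$ holds at $t=0$ and is preserved by every play. This proves (6).

By Lemma 7 and Montel's theorem, the functions $\Delta_w^{ij}(\cdot,\pi,0)$ with $w$ fair have compact closure $\mathcal F$ among the holomorphic functions on $\mathcal U$. By (6), $0\notin\mathcal F$.

Hence, for each $f\in\mathcal F$ and $v\in K$, some real directional derivative $\partial_e^pf(v)$ with $p\geq 0$ is nonzero. A bound $|\partial_e^p\tilde f|\ge b>0$ then holds on a ball around $v$, for all $\tilde f\in\mathcal F$ near $f$. If $p=0$, the small sublevel sets of $|\tilde f|$ miss this ball.

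If $p\ge1$, we use the standard sublevel estimate (see [2]): a real function $h$ with $|h^{(p)}|\ge b$ on an interval satisfies $\operatorname{Leb}\{|h|\le s\}\le C_p(s/b)^{1/p}$ there. Apply it on lines parallel to $e$ and use Fubini's theorem. A finite cover of the compact set $\mathcal F\times K$ now gives (7). ∎

### 4.3 Exact ties are sparse

Call a profile *generic* if its coordinates are algebraically independent over $\mathbb Q$. Almost every profile is generic.

Fix $v$, a state $(\pi,t)$ and a word $w$, and write $w_k$ for the prefix of length $k$. A *tie function of time $k<|w|$* is an affine function $\Delta^{ij}_{w_k}(v,\pi,\cdot)$ that vanishes at $t$. If there is one, we call $k$ a *tie time*.

**Lemma 9.** Let $v\in K$ be generic and let $\eta>0$. There is an $m^*$ such that, from any real state, every fair word of length $n$ has at most $\eta n+m^*$ tie times.

*Proof.* By (6) and the uniform Lipschitz bound, we can choose generic profiles $\tilde v^{(i)}\in K'$ such that

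$$\Delta_w^{ij}(\tilde v^{(i)},\pi,0)\ge\tfrac14\tag{8}$$

for all fair $w$, all $\pi$ and all $j\ne i$.

Given $m$, consider all systems of equations in $t$ of the form $\Delta^{ij}_u(\tilde v^{(l)},\pi,t)=0$, where $l$ and $\pi$ are fixed within a system and $|u|<m$. There are finitely many such systems. Choose $B(m)$ so that every solvable one has a solution of norm at most $B(m)$. Then choose an integer $\Gamma(m)\ge m$ with

$$C\kappa^{\Gamma(m)}B(m)<\tfrac14.$$

Fix a state $(\pi,t)$ and a fair word $w$. Let $V_m$ be the real span of the tie functions of times less than $m$.

*Claim: no tie function of time $k\ge\Gamma(m)$ belongs to $V_m$.*

Suppose that $\Delta^{ij}_{w_k}(v,\pi,\cdot)$ does. The tie functions of times less than $m$ have a common zero, and this function lies in their span. Both facts are rank conditions on matrices over $\mathbb Q(v)$. They are preserved by the field isomorphism $\mathbb Q(v)\to\mathbb Q(\tilde v^{(i)})$ that matches coordinates.

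So there is a $t^*$ with $\|t^*\|\le B(m)$ and $\Delta^{ij}_{w_k}(\tilde v^{(i)},\pi,t^*)=0$. But (8) and Lemma 7 show that this value is at least $\frac14-C\kappa^kB(m)>0$. This proves the claim.

Choose integers $1=m_0<m_1<\dots<m_{N+1}=m^*$ with $\Gamma(m_s)\le\eta\,m_{s+1}$. Suppose $|w|\ge m^*$. The spaces $V_m$ increase with $m$. They have dimension at most $N$, because their elements are affine functions vanishing at $t$. Thus $V_{m_s}=V_{m_{s+1}}$ for some $s\le N$.

By the claim, every tie time below $m_{s+1}$ is below $\Gamma(m_s)$. The prefix of length $m_{s+1}$ therefore has at most $\eta\,m_{s+1}$ tie times. Remove this prefix and repeat from the resulting state, until fewer than $m^*$ letters remain. ∎

### 4.4 Counting words

Let $\mathcal X$ be the compact set of real states with $\|t\|\le C$. By Lemma 7, it contains every state of every election with $v\in K$.

**Lemma 10.** Let $v^0$ be a generic interior point of $K$, and let $\delta>0$. There are an open ball $U\subset K$ around $v^0$ and constants $n_0,C_2$ with the following property. Let $\mathcal L_m$ be the set of fair words of length $m$ that are legal at some point of $U\times\mathcal X$. Then $|\mathcal L_m|\le C_2e^{\delta m}$ whenever $n_0$ divides $m$.

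*Proof.* The tree of fair words legal at $(v^0,x)$ branches only at tie times, and then into at most $N$ branches. By Lemma 9, it has at most $N^{\eta n+m^*}$ words of length $n$. Choose $\eta$ small, and then $n_0$ large, so that this bound is at most $e^{\delta n_0}$ for $n=n_0$.

Legality of a given word is a closed condition on $(v,x)$. So every word of length $n_0$ that is legal at a point sufficiently near $(v^0,x)$ is also legal at $(v^0,x)$. By compactness, there is an $r>0$ such that:

$(*)$ For every state $x$ of norm at most $C+C^2$, at most $e^{\delta n_0}$ fair words of length $n_0$ are legal at some $(v,x')$ with $|v-v^0|<r$ and $\|x'-x\|<r$.

Choose a finite $r/(2C)$-net of $\mathcal X$. By Lemma 7 and the uniform Lipschitz bound in $v$, we can choose $U$ of radius less than $r$ so that

$$\|F_w(v,x)-F_w(v^0,\hat x)\|<r$$

whenever $w$ is fair, $v\in U$, $x\in\mathcal X$, and $\hat x$ is a net point within $r/(2C)$ of $x$.

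Fix $\hat x$, and consider the fair words that are legal at some such $(v,x)$. Applying $(*)$ at $F_w(v^0,\hat x)$ shows that each of these words $w$ has at most $e^{\delta n_0}$ continuations of length $n_0$. The lemma follows, with $C_2$ the size of the net. ∎

### 4.5 Proof of Theorem 3

Fix $0<\delta<\alpha\log(1/\kappa)$ and a generic interior point $v^0$ of $K$. Take $U$ from Lemma 10. For multiples $m$ of $n_0$, let

$$Y_m=\{v\in U:\ |\Delta_w^{ij}(v,\pi,0)|\le C^2\kappa^m\text{ for some }w\in\mathcal L_m,\ \pi,\ i\ne j\}.$$

Lemmas 8 and 10 give

$$\operatorname{Leb}(Y_m)=O(e^{\delta m}\kappa^{\alpha m})\longrightarrow0.$$

So almost every $v\in U$ lies outside some $Y_m$. By (7), almost every $v$ also satisfies $\Delta_w^{ij}(v,\pi_0,0)\ne0$ for all fair $w$ and all $i\ne j$.

Fix such a $v$ and $m$. The condition $v\notin Y_m$, together with the nonvanishing conditions for $|w|<m$, consists of finitely many strict inequalities. They hold with the same signs on a ball $U'\subset U$ around $v$. In particular, all profiles in $U'$ award the same first $m$ seats, without ties.

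Consider the election for $v'\in U'$ after $n\ge m$ seats. Let $w$ be the word formed by its last $m$ seats, and let $(\pi,t)\in\mathcal X$ be the state just before them. Then $w\in\mathcal L_m$, and

$$|\Delta_w^{ij}(v',\pi,t)-\Delta_w^{ij}(v',\pi,0)|\le C^2\kappa^m<|\Delta_w^{ij}(v',\pi,0)|.$$

Every current difference of bids is therefore nonzero and has the sign of $\Delta_w^{ij}(v,\pi,0)$.

So the next winner is unique and is determined by $(\pi,w)$, through a rule that does not depend on $v'$. The next pair $(\pi,w)$ is then determined as well. There are finitely many such pairs. Hence the seat sequence is eventually periodic and is the same throughout $U'$, which means that $v$ is locked.

Countably many of the balls $U$ cover the generic interior points of $K$, so almost every point of $K$ is locked. The statements about the limits follow from eventual periodicity. ∎
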